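\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Affine approximation via a random series]{Quantitative affine approximation\\ via a random series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyt\"onen, Li and Naor proved that a $1$-Lipschitz map from the unit ball of an $n$-dimensional normed space to a UMD Banach space $Y$ is within $\e\rho$ of an affine map on some sub-ball of radius $\rho\ge \exp(-(1/\e)^{c(Y)n})$. We give a short, self-contained proof of this theorem and of the $L_p$ estimate behind it, including the dependence on the UMD constant. The proof conditions the derivative of the map on the partial sums of a random geometric series. Its only analytic input is the fundamental theorem of calculus on line segments, and it uses no semigroup, Littlewood--Paley inequality, Euclidean structure or extension of the map.
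\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real normed space of finite dimension $n\ge 1$, its open unit ball is $B_X$, and $Y$ is a Banach space. Linear maps from $X$ to $Y$, such as the derivative $f'(x)$, carry the operator norm. We write $\fint_\Omega$ for the average over $\Omega\subseteq X$ with respect to Lebesgue measure, and $\|\xi\|_p\eqdef(\E\|\xi\|^p)^{1/p}$ when $\xi$ is a random vector or a random operator.

Near a point of differentiability, a Lipschitz map $f:B_X\to Y$ is almost affine on all small enough balls. Quantitative differentiation asks for one such ball whose radius is bounded below independently of $f$. When $X$ and $Y$ are Hilbert spaces and the permitted error is a quarter of the radius, the main result of Hyt\"onen, Li and Naor~\cite{HLN} guarantees a radius of at least $\exp(-e^{O(n)})$ for every $1$-Lipschitz map. The purpose of this note is to prove their result, in its full generality, by an elementary argument.

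\subsection{The modulus of $L_p$ affine approximability}

The following modulus comes from~\cite{BJLPS} for $p=\infty$ and from~\cite{HLN} for finite $p$.

\begin{definition}\label{def:modulus}
Let $p\in[1,\infty]$ and $\e\in(0,1)$. Call $r\ge0$ admissible if for each Lipschitz map $f:B_X\to Y$ one can find a ball $y+\rho B_X\subseteq B_X$ with $\rho\ge r$, and an affine map $\Lambda:X\to Y$ with $\|\Lambda\|_{\Lip}\le 3\|f\|_{\Lip}$, such that
$$
\Big(\fint_{y+\rho B_X}\|f-\Lambda\|^p\Big)^{1/p}\le \e\rho\|f\|_{\Lip}.
$$
For $p=\infty$ the left side is the supremum over the ball. The supremum of the admissible $r$ is denoted $r_p^{X\to Y}(\e)$, and we abbreviate $r^{X\to Y}=r_\infty^{X\to Y}$.
\end{definition}

The UMD constant $\beta(Y)$ is the least $\beta\in[1,\infty]$ such that
\begin{equation}\label{eq:UMD}
\Big\|M_0+\sum_{j=1}^N\e_j(M_j-M_{j-1})\Big\|_2\le\beta\|M_N\|_2
\end{equation}
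for all square-integrable $Y$-valued martingales $(M_j)_{j=0}^N$ and all signs $\e_1,\ldots,\e_N$. The next three statements are Theorem~2, Lemma~4 and Theorem~5 of~\cite{HLN}, with explicit values for the universal constants. All three are proved in full below.

\begin{theorem}\label{thm:infty}
If $\beta\in[2,\infty)$ and $\beta(Y)\le\beta$, then for every $\e\in(0,1/2]$,
$$
r^{X\to Y}(\e)\ge\exp\bigg(-\frac{(\beta n)^{72\beta}}{\e^{45(n+\beta)}}\bigg).
$$
\end{theorem}

\begin{lemma}\label{lem:p to infty}
If $p\in[1,\infty)$ and $\e\in(0,1)$, then $r^{X\to Y}(\e)\ge r_p^{X\to Y}\big((\e/9)^{1+n/p}\big)$.
\end{lemma}

\begin{theorem}[Main theorem]\label{thm:main}
If $\beta\in[2,\infty)$ and $\beta(Y)\le\beta$, then for every $p\in[9\beta,\infty)$ and $\e\in(0,1)$,
$$
r_p^{X\to Y}(\e)\ge\exp\bigg(-n\Big(\frac{80\beta n}{\e}\Big)^p\bigg)\ge\exp\bigg(-\frac{(\beta n)^{8p}}{\e^p}\bigg).
$$
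\end{theorem}

The second inequality holds because $80\le\beta^7$. Theorem~\ref{thm:infty} follows from the case $p=9\beta$ and Lemma~\ref{lem:p to infty}, since $9/\e\le\e^{-5}$ for $\e\le1/2$.

The target enters the proof through a single parameter. Let $K_p(Y)$ be the least $K\in[1,\infty]$ such that every martingale $(M_k)_{k\ge0}$ with values in the closed unit ball of $Y$ satisfies
\begin{equation}\label{eq:K}
\sum_{k=1}^\infty\|M_k-M_{k-1}\|_p^p\le K^p.
\end{equation}
This is Pisier's martingale cotype inequality, tested on bounded martingales only. Theorem~\ref{thm:main} is the combination of the following two results.

\begin{theorem}\label{thm:general}
If $p\in[2,\infty)$ and $K_p(Y)<\infty$, then for every $\e\in(0,1)$,
$$
r_p^{X\to Y}(\e)\ge\exp\bigg(-n\Big(\frac{8nK_p(Y)}{\e}\Big)^p\bigg).
$$
\end{theorem}

\begin{proposition}\label{prop:UMD}
If $\beta\in[2,\infty)$ and $\beta(Y)\le\beta$, then $K_p(Y)\le10\beta$ for every $p\in[9\beta,\infty)$.
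\end{proposition}

\begin{remark}\label{rem:UC}
Pisier~\cite{Pis75} proved that if $Y$ has an equivalent uniformly convex norm, then there are $p\in[2,\infty)$ and $\mathfrak m\in[1,\infty)$ such that every $Y$-valued martingale satisfies
\begin{equation}\label{eq:mcotype}
\sum_{k=1}^\infty\|M_k-M_{k-1}\|_p^p\le \mathfrak m^p\sup_k\|M_k\|_p^p.
\end{equation}
Then $K_p(Y)\le\mathfrak m$. So Theorem~\ref{thm:general} and Lemma~\ref{lem:p to infty} also yield the bound $r^{X\to Y}(\e)\ge\exp(-\e^{-c(Y)n})$, for $\e\le 1/2$, that Hyt\"onen and Naor~\cite[Theorem~2]{HN} obtained for all such targets.
\end{remark}

\subsection{Previous work}

The subject was initiated by Bates, Johnson, Lindenstrauss, Preiss and Schechtman~\cite{BJLPS}, and the first explicit lower bound on $r^{X\to Y}(\e)$ is due to Li and Naor~\cite{LN}. The proof in~\cite{HLN} rests on a vector-valued form of an inequality of Dorronsoro~\cite{Do}, obtained from Fourier multipliers, stochastic integrals and complex interpolation. It also uses Pisier's quantitative theorem on stable type~\cite{Pis83} to get an exponent $p$ proportional to $\beta$. That argument produces the factor $\beta^{15}n^5$ where Theorem~\ref{thm:main} has $\beta n^{1+1/p}$.

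The simplest earlier proof that we know of, and the closest to ours, is that of Hyt\"onen and Naor~\cite{HN}. Following a strategy of Bourgain~\cite{Bou}, they approximate $f$ by the first order Taylor polynomial of a heat evolute. They control the error by a Littlewood--Paley--Stein inequality, which they derive from~\eqref{eq:mcotype} with the help of Rota's theorem, and they then localize from $\R^n$ to $B_X$. For the relation between $p$ and $\beta$ they rely on~\cite[Section~4.4]{HLN}. The semigroup method was developed further in~\cite{HM,Xu}. For real-valued functions Orponen~\cite{Or} gave a geometric proof of Dorronsoro's estimate, by an induction on $n$ in which the dependence on $n$ is not tracked.

From~\cite{HLN} we keep the plan of summing $L_p$ errors over scales, choosing a good scale, and passing to $L_\infty$. From~\cite{HN} we keep the use of martingale cotype and of Taylor polynomials of averages of $f$. What we change is the averaging, which is done along a random series $Z=\sum_j2^{-j}U_j$ that never leaves the ball. The derivatives of the averages then form a martingale, and its increments bound the approximation error directly. The steps $U_j$ are uniformly distributed on a random radius of $B_X$. Their law has an immediate Poincar\'e inequality, and it dominates normalized volume up to a factor $n$, so a single step sweeps out the required ball. We do not recover the smaller powers of $n$ in the Dorronsoro estimate of~\cite[Theorem~5]{HN}, which the theorems above do not need.

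The proof of Proposition~\ref{prop:UMD} puts together classical devices. These are the folklore bound $\beta(\ell_\infty^N)\ge c\log N$, the blocking arguments of James~\cite{Ja} and Maurey--Pisier~\cite{MP}, the usual randomization that leads from cotype to martingale cotype in UMD spaces (see~\cite{Pis16}), and a stopping time argument of John--Nirenberg type (compare~\cite{Bur}). We prove what we use of each.

\section{Geometric preliminaries}\label{sec:prelim}

Let $\Theta$ be distributed as $x/\|x\|$, where $x$ is uniform on $B_X$. Let $t$ be uniform on $[0,1]$ and independent of $\Theta$, and set
$$
U\eqdef t\Theta.
$$
Then $\|U\|\le1$, and $\E U=0$ by symmetry.

\begin{lemma}\label{lem:U}
Every Borel function $h:B_X\to[0,\infty)$ satisfies
\begin{equation}\label{eq:domination}
\fint_{B_X}h\le n\,\E h(U).
\end{equation}
If $p\in[1,\infty)$ and $g$ is a $Y$-valued $C^1$ function on a neighborhood of $\overline{B_X}$, then
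\begin{equation}\label{eq:poincare}
\|g(U)-\E g(U)\|_p\le2\|g'(U)\|_p.
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates, $\fint_{B_X}h=\E\int_0^1h(s\Theta)\,ns^{n-1}\dd s\le n\,\E h(U)$. Next, the fundamental theorem of calculus and Jensen's inequality give
$$
\|g(t\Theta)-g(0)\|^p\le\Big(\int_0^1\|g'(s\Theta)\|\dd s\Big)^p\le\int_0^1\|g'(s\Theta)\|^p\dd s.
$$
Taking expectations, $\|g(U)-g(0)\|_p\le\|g'(U)\|_p$. Hence also $\|\E g(U)-g(0)\|\le\|g'(U)\|_p$, and~\eqref{eq:poincare} follows by adding these two bounds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:p to infty}}

This is the volume comparison of~\cite{HLN}. Put $\lambda=\e/9$ and normalize $\|f\|_{\Lip}=1$. Suppose that $B=y+\rho B_X$ and $\Lambda$ are as in Definition~\ref{def:modulus}, with $L_p$ error at most $\lambda^{1+n/p}\rho$. The map $h=f-\Lambda$ is $4$-Lipschitz. For $z\in B$, the set $B'=(1-\lambda)z+\lambda B$ is contained in $B$, occupies the fraction $\lambda^n$ of its volume, and lies within distance $2\lambda\rho$ of $z$. Therefore
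$$
\|h(z)\|\le8\lambda\rho+\Big(\fint_{B'}\|h\|^p\Big)^{1/p}\le8\lambda\rho+\lambda^{-n/p}\Big(\fint_{B}\|h\|^p\Big)^{1/p}\le9\lambda\rho=\e\rho.
$$
So the same $B$ and $\Lambda$ serve for the supremum norm. \qed

\section{A Dorronsoro-type estimate along a random series}\label{sec:series}

Let $U_1,U_2,\ldots$ be independent copies of $U$, and define
$$
Z\eqdef\sum_{j=1}^\infty2^{-j}U_j,\qquad Z_k\eqdef\sum_{j=1}^k2^{-j}U_j\quad(k\ge0).
$$
Thus $\|Z_k\|\le1-2^{-k}$ and $\|Z-Z_k\|\le2^{-k}$. The following estimate, proved in Section~\ref{sec:proof}, takes the place of Dorronsoro's inequality.

\begin{theorem}\label{thm:series}
Let $p\in[2,\infty)$ and $R>1$, and let $f:RB_X\to Y$ be $C^1$ and $1$-Lipschitz. There are random $1$-Lipschitz affine maps $\Lambda_0,\Lambda_1,\ldots:X\to Y$, with $\Lambda_k$ determined by $U_1,\ldots,U_k$, such that
\begin{equation}\label{eq:series}
\sum_{k=0}^\infty\Big(2^{k+1}\|f(Z)-\Lambda_k(Z)\|_p\Big)^p\le\big(8nK_p(Y)\big)^p.
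\end{equation}
\end{theorem}

\subsection{Deduction of Theorem~\ref{thm:general} from Theorem~\ref{thm:series}}

Put $A=n(8nK_p(Y)/\e)^p$ and $N=\lfloor A\rfloor+1$. Since $A\ge8$, we have $2^{-N}\ge e^{-A}$. Put also $\e'=(A/N)^{1/p}\e<\e$.

Assume first that $f$ is as in Theorem~\ref{thm:series}. For $k\ge0$ write
$$
Z=W_k+\rho_kU_{k+1},\qquad\text{where}\quad \rho_k\eqdef2^{-k-1}\quad\text{and}\quad W_k\eqdef\sum_{j\ne k+1}2^{-j}U_j.
$$
Since $\|W_k\|\le1-\rho_k$, the ball $W_k+\rho_kB_X$ is contained in $B_X$. The pair $(W_k,\Lambda_k)$ is independent of $U_{k+1}$, so we may condition on it and apply~\eqref{eq:domination}. This gives
\begin{equation}\label{eq:ball}
\E\bigg[\rho_k^{-p}\fint_{W_k+\rho_kB_X}\|f-\Lambda_k\|^p\bigg]\le n\Big(2^{k+1}\|f(Z)-\Lambda_k(Z)\|_p\Big)^p.
\end{equation}
By~\eqref{eq:series}, the right side is at most $A\e^p/N=(\e')^p$ for some $k\in\{0,\ldots,N-1\}$. Some value of $(W_k,\Lambda_k)$ therefore provides a ball $B\subseteq B_X$ of radius $\rho\ge2^{-N}$ and a $1$-Lipschitz affine map $\Lambda$ with
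\begin{equation}\label{eq:smooth case}
\Big(\fint_B\|f-\Lambda\|^p\Big)^{1/p}\le\e'\rho.
\end{equation}

Now let $f:B_X\to Y$ be any $1$-Lipschitz map. Take $\eta=2^{-N-1}(\e-\e')$ and a smooth probability density $\varphi$ supported in $\frac12B_X$. The map
$$
\tilde f(x)\eqdef\int f\big((1-\eta)x+\eta y\big)\varphi(y)\dd y
$$
is smooth and $1$-Lipschitz on $RB_X$, where $R=(1-\eta/2)/(1-\eta)>1$, and $\|\tilde f-f\|\le2\eta$ on $B_X$. The ball and the affine map that satisfy~\eqref{eq:smooth case} for $\tilde f$ give an error of at most $\e'\rho+2\eta\le\e\rho$ for $f$. Hence $r_p^{X\to Y}(\e)\ge2^{-N}\ge e^{-A}$. \qed

\section{Cotype of UMD Banach spaces}\label{sec:UMD}

In this section $\beta\ge2$, $\beta(Y)\le\beta$ and $p\ge9\beta$. We set $m\eqdef\lceil4\beta\rceil$, so that $p\ge 8\beta+2\ge 2m$.

Let $(\xi_s)$ be a finite family of independent, symmetric, square-integrable random vectors in $Y$. The function $a\mapsto\|\sum_sa_s\xi_s\|_2$ of the real coefficients $a_s$ is convex and is even in each coordinate, so it is nondecreasing in each $|a_s|$. In particular,
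\begin{equation}\label{eq:contraction}
\max_s|a_s|\cdot\min_s\|\xi_s\|_2\le\Big\|\sum_sa_s\xi_s\Big\|_2\le\max_s|a_s|\cdot\Big\|\sum_s\xi_s\Big\|_2.
\end{equation}

\begin{lemma}\label{lem:doubling}
If such a family has $2^m$ members, then $\|\sum_s\xi_s\|_2\ge2\min_s\|\xi_s\|_2$.
\end{lemma}

\begin{proof}
Index the family by the multiplicative group $G=\{-1,1\}^m$. For $\omega\in G$, let $(S_j(\omega))_{j=0}^m$ be the walk $\omega_1+\cdots+\omega_j$, stopped when it first reaches $\pm2$, and let
$$
T(\omega)\eqdef\sum_{j=1}^m(-1)^j\big(S_j(\omega)-S_{j-1}(\omega)\big).
$$
Then $|S_m|\le2$. The walk with steps $\omega_j=(-1)^j$ is never stopped, so $T$ takes the value $m$. Consequently $\max_{s\in G}|T(s\omega)|\ge m$ for every $\omega\in G$.

Let $\omega$ be uniform on $G$ and independent of $(\xi_s)$. Then $\sum_sS_j(s\omega)\xi_s$ is a martingale starting at $0$, for the filtration generated by $(\xi_s)$ and $\omega_1,\ldots,\omega_j$. Apply~\eqref{eq:UMD} to it with the signs $(-1)^j$, and use~\eqref{eq:contraction} conditionally on $\omega$ on both sides:
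$$
m\min_s\|\xi_s\|_2\le\Big\|\sum_sT(s\omega)\xi_s\Big\|_2\le\beta\Big\|\sum_sS_m(s\omega)\xi_s\Big\|_2\le2\beta\Big\|\sum_s\xi_s\Big\|_2.
$$
The lemma follows because $m\ge4\beta$.
\end{proof}

\begin{lemma}\label{lem:cotype}
If $y_1,\ldots,y_N\in Y$ and $\e_1,\ldots,\e_N$ are independent uniform signs, then
$$
\Big(\sum_{i=1}^N\|y_i\|^p\Big)^{1/p}\le3\Big\|\sum_{i=1}^N\e_iy_i\Big\|_2.
$$
\end{lemma}

\begin{proof}
A family $(\xi_s)$ as above with $2^{mr}$ members satisfies $\|\sum_s\xi_s\|_2\ge2^r\min_s\|\xi_s\|_2$. This follows by induction on $r\ge0$: split the family into $2^m$ equal blocks and apply Lemma~\ref{lem:doubling} to the block sums.

Order the vectors so that $\|y_1\|\ge\cdots\ge\|y_N\|$, and write $\sigma=\|\sum_i\e_iy_i\|_2$. Given $i$, choose $r$ with $2^{mr}\le i<2^{m(r+1)}$. By monotonicity in the coefficients,
$$
\sigma\ge\Big\|\sum_{j\le2^{mr}}\e_jy_j\Big\|_2\ge2^r\|y_i\|\ge\tfrac12\,i^{1/m}\|y_i\|.
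$$
Since $p\ge2m$, we conclude that $\sum_i\|y_i\|^p\le(2\sigma)^p\sum_ii^{-2}\le(3\sigma)^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:UMD}]
Let $(L_k)_{k=0}^N$ be a bounded $Y$-valued martingale with $L_0=0$. Applying Lemma~\ref{lem:cotype} pointwise to its differences, and then~\eqref{eq:UMD} for each choice of signs, we get
\begin{equation}\label{eq:L2}
\E\bigg[\Big(\sum_{k=1}^N\|L_k-L_{k-1}\|^p\Big)^{2/p}\bigg]\le9\beta^2\,\E\|L_N\|^2.
\end{equation}

Now let $(M_k)$ be a martingale in the closed unit ball of $Y$, and put $V_k=\sum_{j=1}^k\|M_j-M_{j-1}\|^p$. Fix $N\ge1$ and $\lambda\ge0$. Let $\tau$ be the first $k\le N$ with $V_k>\lambda$, and let $\tau=N$ if there is none. Then $V_\tau\le\lambda+2^p$. The martingale $L_k=M_k-M_{\min\{k,\tau\}}$ satisfies $\|L_N\|\le2\cdot\mathbf 1_{\{V_N>\lambda\}}$, so~\eqref{eq:L2} gives
$$
\E\big[(V_N-V_\tau)^{2/p}\big]\le36\beta^2\,\P(V_N>\lambda).
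$$
With $D=2^p+(9\beta)^p$, Markov's inequality yields
$$
\P(V_N>\lambda+D)\le\P\big(V_N-V_\tau>(9\beta)^p\big)\le\tfrac{36}{81}\,\P(V_N>\lambda).
$$
Thus $\P(V_N>\ell D)\le2^{-\ell}$ for every integer $\ell\ge0$. It follows that $\E V_N\le2D\le4(9\beta)^p\le(10\beta)^p$, where the last step uses $p\ge18$. Letting $N\to\infty$ proves~\eqref{eq:K} with $K=10\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:series}}\label{sec:proof}

For $k\ge0$, average $f$ over the tail of the series:
$$
f_k(x)\eqdef\E f(x+Z-Z_k),\qquad \|x\|<R-2^{-k}.
$$
This function is $C^1$, with $f_k'(x)=\E f'(x+Z-Z_k)$. Since the tail is independent of $U_1,\ldots,U_k$,
$$
F_k\eqdef f_k(Z_k)=\E[f(Z)\mid U_1,\ldots,U_k],\qquad M_k\eqdef f_k'(Z_k)=\E[f'(Z)\mid U_1,\ldots,U_k].
$$
So $(F_k)$ and $(M_k)$ are martingales, $\|M_k\|\le1$, and $\|F_k-f(Z)\|\le2^{1-k}$. We take
$$
\Lambda_k(x)\eqdef F_k+M_k(x-Z_k).
$$
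The error telescopes, in a discrete analogue of It\^o's representation formula:
\begin{equation}\label{eq:telescope}
f(Z)-\Lambda_k(Z)=\sum_{j>k}\big(F_j-F_{j-1}-2^{-j}M_kU_j\big).
\end{equation}

Fix $j>k$ and condition on $U_1,\ldots,U_{j-1}$, which fixes $Z_{j-1}$, $F_{j-1}$ and $M_k$. The function
$$
g(u)\eqdef f_j(Z_{j-1}+2^{-j}u)-2^{-j}M_ku
$$
is $C^1$ near $\overline{B_X}$, because $\|Z_{j-1}\|+2^{-j}\le1-2^{-j}$. It satisfies
$$
g(U_j)=F_j-2^{-j}M_kU_j,\qquad g'(U_j)=2^{-j}(M_j-M_k).
$$
Since $\E U_j=0$, the conditional mean of $g(U_j)$ is $F_{j-1}$. Apply~\eqref{eq:poincare} to $g$, take $p$-th powers, and average over $U_1,\ldots,U_{j-1}$. The result is
\begin{equation}\label{eq:step}
\big\|F_j-F_{j-1}-2^{-j}M_kU_j\big\|_p\le2^{1-j}\|M_j-M_k\|_p.
\end{equation}

Write $\delta_i=\|M_i-M_{i-1}\|_p$. By~\eqref{eq:telescope} and~\eqref{eq:step},
$$
2^{k+1}\|f(Z)-\Lambda_k(Z)\|_p\le2^{k+1}\sum_{j>k}2^{1-j}\sum_{i=k+1}^j\delta_i=8\sum_{\ell=1}^\infty2^{-\ell}\delta_{k+\ell}.
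$$
The weights $2^{-\ell}$ sum to $1$, so convexity and summation over $k$ give
\begin{equation}\label{eq:any Y}
\sum_{k=0}^\infty\Big(2^{k+1}\|f(Z)-\Lambda_k(Z)\|_p\Big)^p\le8^p\sum_{i=1}^\infty\delta_i^p.
\end{equation}

It remains to pass from operators to vectors. Let $e_1,\ldots,e_n$ be unit vectors of $X$ that maximize $|\det(e_1,\ldots,e_n)|$ (an Auerbach basis). By Cramer's rule, the coordinates of any $x\in X$ in this basis are at most $\|x\|$ in absolute value. Hence $\|T\|\le\sum_{a=1}^n\|Te_a\|$ for every linear $T:X\to Y$, and so
\begin{equation}\label{eq:basis}
\Big(\sum_{i=1}^\infty\delta_i^p\Big)^{1/p}\le\sum_{a=1}^n\Big(\sum_{i=1}^\infty\|M_ie_a-M_{i-1}e_a\|_p^p\Big)^{1/p}.
\end{equation}
Each $(M_ie_a)_{i\ge0}$ is a martingale in the closed unit ball of $Y$, so the right side is at most $nK_p(Y)$. Together with~\eqref{eq:any Y}, this is~\eqref{eq:series}. \qed

\medskip

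The proofs of Theorems~\ref{thm:infty} and~\ref{thm:main} are now complete.

\begin{remark}
Although it is not needed above, a Dorronsoro inequality in the usual integral form follows from the same estimates. Suppose that $Y$ satisfies~\eqref{eq:mcotype} and that $f:X\to Y$ is smooth and compactly supported. Let
$$
\Omega(x,\rho)\eqdef\rho^{-p}\inf_{\Lambda\ \mathrm{affine}}\fint_{x+\rho B_X}\|f-\Lambda\|^p.
$$
The estimates \eqref{eq:ball}, \eqref{eq:any Y} and~\eqref{eq:basis} are homogeneous in $f$. Applied to $z\mapsto f(x+sz)/s$ and combined with~\eqref{eq:mcotype} and H\"older's inequality, they give
$$
\sum_{k=0}^\infty\E\,\Omega(x+sW_k,s\rho_k)\le(8n\mathfrak m)^p\sum_{a=1}^n\E\|f'(x+sZ)e_a\|^p.
$$
Integration over $x\in X$ removes the random translations. Integrating also against $\mathrm ds/s$ over $[S,2S]$ and letting $S\to\infty$, we obtain
$$
\int_0^\infty\!\!\int_X\Omega(x,\rho)\dd x\,\frac{\mathrm d\rho}{\rho}\le(8n\mathfrak m)^p\sum_{a=1}^n\int_X\|f'(x)e_a\|^p\dd x.
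$$
\end{remark}

\end{document}
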